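# Prefix-independent bi-positional games: classification by ordered groups and a quasi-polynomial reduction to one-player games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aminof and Rubin showed that first cycle games are positionally determined when the winning property is closed under cyclic shifts and both it and its complement are closed under concatenation. We prove that these properties are exactly those of the form "the product of the weights is positive", with weights in a totally ordered group. This proves Kozachinskiy's conjecture: on ultimately periodic words, every prefix-independent objective that is bi-positional on finite arenas is an energy objective over an ordered group. We also give one deterministic algorithm that, for every such objective, reduces two-player games to one-player games with compressed labels in quasi-polynomial time.

## 1. Introduction

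An *arena* is a finite directed multigraph without dead ends. Its vertices are divided between Max and Min, and its edges are coloured from a set $C$. Max wins a play if its colour sequence lies in the *objective* $W\subseteq C^\omega$.

The objective is *prefix-independent* if membership is unaffected by adding or removing finite prefixes. It is *bi-positional* if every arena splits into two winning regions and each player has one positional (memoryless) strategy that wins throughout his region.

Call $Y\subseteq C^+$ *admissible* if it is closed under cyclic shifts and both $Y$ and $C^+\setminus Y$ are closed under concatenation.

An *ordered group* is a group, possibly nonabelian, with a total order invariant under left and right multiplication. A map $\varphi$ from $C$ to an ordered group extends multiplicatively to words. Its *energy objective* consists of the words $c_1c_2\cdots$ whose partial products $\varphi(c_1\cdots c_k)$ have an infinite strictly increasing subsequence.

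### Previous results

**Structure.** Aminof and Rubin [1] proved that first cycle games with admissible $Y$ are positionally determined, and deduced the same for parity, mean-payoff and energy games. Gimbert and Zielonka [2] characterised bi-positionality by closure conditions and showed that it suffices to check one-player arenas. When infinite arenas are allowed there is an explicit classification: the prefix-independent bi-positional objectives are the parity objectives (Colcombet and Niwiński [3]).

For finite arenas, Kozachinskiy [4] proved two facts:

- Energy objectives over ordered groups are prefix-independent and bi-positional.
- The admissible sets are exactly the sets $\{u:u^\omega\in W\}$ with $W$ prefix-independent and bi-positional.

He conjectured [4, Conjecture 2] that every such $W$ agrees with an energy objective on periodic words. (His definition uses the reversed order.) To my knowledge the conjecture has remained open. A commutative algebraic relative is Jenei's representation of involutive residuated chains [5].

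**Algorithms.** Parity games were shown to be solvable in quasi-polynomial time in [6]. In 2026, mean-payoff games were solved in quasi-polynomial time [8, 9], and then in polynomial and strongly polynomial time [10, 11]. Those results concern real weights, which cannot reproduce the winning cycles of a general admissible property even on a fixed arena (Section 6). For the whole class, I know of nothing better than enumerating strategies or, where it applies, randomised subexponential strategy improvement [12].

### New results

Graphs are directed multigraphs, and walks follow edge directions. A *sign system* on a graph $D$ assigns a sign $\operatorname{sgn}(u)=\pm1$ to every nonempty closed walk $u$, so that:

- $\operatorname{sgn}(uv)=\operatorname{sgn}(vu)$ whenever $uv$ is closed;
- if two closed walks at one vertex have the same sign, their concatenation has that sign.

An admissible set is a sign system on a one-vertex graph.

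**Theorem 1.** For every sign system on a graph $D$, finite or infinite, there are an ordered group $G$ and a map $\varphi:E(D)\to G$ such that $\varphi(u)>1$ for all positive closed walks and $\varphi(u)<1$ for all negative closed walks.

**Corollary 2.**

1. A set $Y\subseteq C^+$ is admissible if and only if $Y=\{u:\varphi(u)>1\}$ for some map $\varphi$ into an ordered group.
2. Every prefix-independent bi-positional objective agrees on ultimately periodic words with an energy objective. In every arena, the two have the same winning regions and the same positional winning strategies.
3. Let $W$ be prefix-independent, and let $M$ be a finite deterministic automaton over $C$. Suppose that in one-player arenas either player, whenever he can win, can do so using only the current vertex and the state of $M$. Then the transitions of $M$ can be weighted in an ordered group so that $W$ agrees, on ultimately periodic words, with the energy objective evaluated along the run of $M$.

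The second theorem is an algorithmic counterpart of the one-to-two-player theorem of [2].

**Theorem 3.** There is a deterministic algorithm with the following guarantee for every prefix-independent bi-positional $W$. Given an arena with $n\ge2$ vertices and $m$ edges, it computes the winning regions and positional winning strategies in time $m^{O(\log n)}$. It accesses $W$ only through polynomial-size queries of two kinds:

- **(O1)** Who wins from a given vertex of a given one-player arena?
- **(O2)** Given words $u,v$ and integers $i,j$ in binary, is $(u^iv^j)^\omega\in W$?

A query (O2) is a one-player game on a single loop with a compressed label. Hence, if one-player games with edges labelled by straight-line programs are solvable in quasi-polynomial time, so are two-player games.

Over an ordered group, both queries take polynomially many multiplications and comparisons, by dynamic programming and repeated squaring. Thus **energy games over every ordered group can be solved with $m^{O(\log n)}$ operations.**

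The theorem also solves first cycle games with admissible $Y$. Take $W$ with $Y=\{u:u^\omega\in W\}$. A positional winning strategy for $W$ allows only cycles favourable to its owner, so it wins the first cycle game too.

Both theorems rest on Lemma 5 below. Neither proof assumes the 2026 results.

## 2. Real weights from signs

Fix a sign system. Denote empty walks by $1$ and give them sign $0$. By rotating, we see that inserting a closed walk of sign $\ge0$ into another of sign $\ge0$ gives sign $\ge0$. The same holds for $\le0$.

For walks $u,v$ with the same start and the same end, write $u\preceq v$ if
$$\operatorname{sgn}(ux)\le\operatorname{sgn}(vx)$$
for every walk $x$ that closes them. Write $u\equiv v$ if $u\preceq v\preceq u$.

**Lemma 4.** This is a total preorder on walks with given endpoints, preserved by concatenation on either side. Positive closed walks are $\succeq1$ and negative ones are $\preceq1$. For closed walks $u,v$ at one vertex, $(uv)^k$ lies between $u^kv^k$ and $v^ku^k$.

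*Proof.* Suppose $\operatorname{sgn}(ux)>\operatorname{sgn}(vx)$ and $\operatorname{sgn}(uy)<\operatorname{sgn}(vy)$. Then $(ux)(vy)$ has sign $\ge0$, while its rotation $(xv)(yu)$ has sign $\le0$. So $u,v,x,y$ are all empty, a contradiction. This proves totality.

Preservation under concatenation follows by rotation, and the comparison with $1$ follows from the concatenation axiom. For the last claim, either $uv\preceq vu$ or $vu\preceq uv$; swap adjacent factors repeatedly. ∎

A *weighting* is a real function $f$ on edges, extended additively to walks. It is *compatible* if $\operatorname{sgn}(u)f(u)\ge0$ for all closed $u$. It is *null* if it vanishes on all closed walks. On a strongly connected graph, $f$ is null exactly when it comes from a potential $P$, meaning $f(e)=P(w)-P(v)$ for every edge $e:v\to w$.

A finite strongly connected graph with at least one edge is *balanced* if every edge lies on both a positive and a negative closed walk.

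**Lemma 5.** A balanced graph has a compatible weighting $f$ that takes both positive and negative values on closed walks. Every compatible weighting equals $\lambda f$ on closed walks, for some $\lambda\ge0$.

*Proof.* We adapt Hölder's argument for Archimedean ordered groups.

*Step 1: a unit.* For each edge $e$, choose return walks $e^+,e^-$ with $ee^+$ positive and $ee^-$ negative. For a walk $\alpha=e_1\cdots e_k$, put $\alpha^\pm=e_k^\pm\cdots e_1^\pm$. By insertion,
$$\operatorname{sgn}(\alpha\alpha^+)\ge0\ge\operatorname{sgn}(\alpha\alpha^-).$$

Fix a root $o$ and simple paths $p_v$ from $o$ to each vertex $v$, with $p_o$ empty. For $e:v\to w$, put $A_e=p_v\,e\,p_w^+$. Let $A$ be the product, in any order, of the positive $A_e$. Then $A_e\preceq A$ for every $e$.

If $u=e_1\cdots e_k$ is closed at $o$, then $A_{e_1}\cdots A_{e_k}$ arises from $u$ by inserting walks $p_w^+p_w\succeq1$. Hence
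$$u\preceq A^{|u|}.\tag{1}$$
Some such $u$ is positive, so $A$ is positive.

The powers of $A$ increase strictly. Otherwise $A^{k+1}\preceq A^k$ for some $k\ge1$, and by (1) every closed walk at $o$ is $\preceq A^k$. With $x=(A^k)^-$, this gives the contradiction $0\le\operatorname{sgn}(x^+x)\le\operatorname{sgn}(A^kx)=-1$.

*Step 2: closed walks at $o$.* For $u$ of sign $\ge0$, let $\rho(u)=\max\{k:A^k\preceq u\}$, which is at most $|u|$. Then
$$\rho(u)+\rho(v)\le\rho(uv)\le\rho(u)+\rho(v)+2.$$
So $\eta(u)=\lim_k\rho(u^k)/k$ exists. It is monotone for $\preceq$, and $\eta(A)=1$. It is additive by the last claim of Lemma 4.

For arbitrary $u$, the walks $uA^k$ and $A^ku$ have sign $\ge0$ for large $k$, by (1) applied to $u^+$. Define
$$\eta(u)=\eta(uA^k)-k=\eta(A^ku)-k.$$
Both expressions equal $\eta(A^kuA^k)-2k$ and are independent of large $k$. The extension is monotone. Evaluating $\eta(A^ku\cdot vA^k)$ shows that it is additive.

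*Step 3: edge weights.* Let $\alpha,\beta$ be walks from $o$ to $v$, and let $x,y$ be walks from $v$ to $o$. We claim that
$$\eta(\alpha x)+\eta(\beta y)=\eta(\alpha y)+\eta(\beta x).\tag{2}$$
Put $s=x\beta$ and $t=y\alpha$. By Lemma 4, the walk $\alpha(st)^kx=(\alpha x\beta y)^k\alpha x$ lies between
$$\alpha s^kt^kx=\alpha x(\beta x)^{k-1}\beta y(\alpha y)^{k-1}\alpha x
\quad\text{and}\quad
\alpha t^ks^kx=(\alpha y)^k\alpha x(\beta x)^k.$$
Apply $\eta$, divide by $k$, and let $k\to\infty$ to obtain (2).

For $e:v\to w$, define
$$f(e)=\eta(A_e)-\eta(p_wp_w^+).\tag{3}$$
Induction using (2) gives $f(\alpha)=\eta(\alpha p_v^+)-\eta(p_vp_v^+)$ for every walk $\alpha$ from $o$ to $v$. In particular, $f=\eta$ on closed walks at $o$.

If $u$ is positive at $v$, then $p_vup_v^+\succeq p_vp_v^+$, so $f(u)\ge0$. Negative walks are symmetric. Finally, $f(A)=1$ and $f(A^-)\le-1$.

*Step 4: uniqueness.* Let $f'$ be compatible and put $\lambda=f'(A)\ge0$. Let $u$ be closed at $o$ with $f(u)<0$. The walk $u^kA^j$ is positive when $j/k>-f(u)$ and negative when $j/k<-f(u)$. Compatibility of $f'$ forces $f'(u)=\lambda f(u)$.

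Any closed walk can be inserted into a closed walk at $o$ of arbitrarily negative $f$-weight. Subtraction gives the identity for all closed walks. ∎

## 3. A coherent choice of weightings

A *piece* is a finite strongly connected graph $H$ with at least one edge, together with a graph morphism $H\to D$. Signs and the relation $\equiv$ on walks of $H$ are those of their images in $D$. Morphisms of pieces commute with the maps to $D$.

**Lemma 6.** Every piece $H$ can be given a compatible, non-null weighting $f_H$ such that, for every morphism $\pi:H\to H'$, there is $\lambda\ge0$ with
$$f_{H'}\circ\pi=\lambda f_H\quad\text{on closed walks.}\tag{4}$$

*Proof.* For a balanced piece $K$, take $f_K$ from Lemma 5. Call $H$ *measurable* if there is a morphism $\pi:H\to K$ with $K$ balanced and $f_K\circ\pi$ non-null. In that case put $f_H=f_K\circ\pi$.

On closed walks, this choice is unique up to a positive factor. To see this, take two such morphisms $\pi_i:H\to K_i$. Glue $K_1$ and $K_2$ by identifying the two images of each vertex and edge of $H$. The resulting piece $K$ is balanced, and by Lemma 5, $f_K$ pulls back to $\lambda_if_{K_i}$ on closed walks of $K_i$.

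If both $\lambda_i$ were zero, both pullbacks would come from potentials. These potentials differ by a constant on the connected graph $H$, so after a shift they glue, making $f_K$ null. Thus some $\lambda_i$ is positive. On closed walks of $H$ we have $\lambda_1f_{K_1}\circ\pi_1=\lambda_2f_{K_2}\circ\pi_2$, so both are positive, as required.

This proves (4) when $H'$ is measurable: the pullback is either null or a witness that $H$ is measurable.

The remaining pieces behave like parity conditions. Call an edge $e$ of $H$ *heavy* if $ue\equiv e$ for every closed walk $u$ of $H$ at the source of $e$.

*Claim A. A piece is measurable if and only if it has no heavy edge.*

Suppose $\pi:H\to K$ witnesses measurability, and let $e$ be an edge of $H$. Some closed walk $u$ at its source has nonzero weight. Choose a closed walk $\pi(e)x$ in $K$ whose weight has the opposite sign. For large $k$, the walks $\pi(u^ke)x$ and $\pi(e)x$ have opposite signs. So $e$ is not heavy.

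Conversely, suppose no edge is heavy. For each $e$, choose a closed walk $u_e$ of $H$ and a walk $x_e$ of $D$ such that $u_eex_e$ and $ex_e$ have opposite signs. Attach a fresh copy of each $x_e$ to $H$ as a return path for $e$, identifying the endpoints of $e$ if $x_e$ is empty. The resulting piece $K$ is balanced.

If $f_K$ were null on $H$, then $f_K(ex_e)=f_K(u_eex_e)$, and compatibility would make both zero. The potential on $H$ would then extend to $K$, making $f_K$ null. So $H$ is measurable.

*Claim B. If a closed walk $z$ of $H$ contains a heavy edge, then $uz\equiv z$ for every closed walk $u$ of $H$ at the same vertex.*

Write $z=per$ with $e$ heavy. Then $zuz=p(erup)er\equiv z$, and in particular $zz\equiv z$. Consequently
$$\operatorname{sgn}(uz)=\operatorname{sgn}(uzz)=\operatorname{sgn}(zuz)=\operatorname{sgn}(z).$$
If this sign is positive, then $uz\preceq zuz\equiv z\preceq uzz\equiv uz$. If it is negative, reverse the inequalities. This proves Claim B.

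By Claim B, two closed walks $z,z'$ at one vertex that both contain heavy edges have the sign of $zz'$. Comparing with a closed walk through all edges, we find that all closed walks containing a heavy edge have one sign $\epsilon_H$. For non-measurable $H$, let $f_H$ be $\epsilon_H$ on heavy edges and $0$ elsewhere. This is compatible and non-null.

It remains to prove (4) for non-measurable $H'$. If no edge of $H$ has a heavy image, take $\lambda=0$. Otherwise, note that every edge with a heavy image is heavy in $H$. Conversely, let $d$ be heavy in $H$. Choose a closed walk $z$ at its source through an edge with a heavy image. For every closed walk $u$ of $H'$ at the source of $\pi(d)$, Claim B gives
$$u\,\pi(d)\equiv u\,\pi(z)\pi(d)\equiv\pi(z)\pi(d)\equiv\pi(d).$$
So $\pi(d)$ is heavy. Also $\epsilon_H=\operatorname{sgn}(z)=\epsilon_{H'}$. Hence $f_{H'}\circ\pi=f_H$. ∎

## 4. Proof of Theorem 1

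Apply first-order compactness to the theory of ordered groups, with one constant for each edge. It then suffices to realise the signs of a finite set $\mathcal W$ of nonempty closed walks. Replacing walks by their squares and adding rotations, assume that $\mathcal W$ is closed under rotation and its walks have length at least two. Let $D_0$ be the finite subgraph they traverse.

We extend the signs from $\mathcal W$ to closed walks that may also traverse edges backwards.

### Choosing return paths

For $w,w'\in\mathcal W$ with the same first edge, let $\Theta(w,w')$ be the piece consisting of two cycles spelling $w$ and $w'$, glued along that edge. Say that $w'$ *dominates* $w$ if $f_{\Theta(w,w')}(w)=0$.

Domination has no directed cycle. Suppose $w_{i+1}$ dominates $w_i$ for all $i$ modulo $k$. Glue all $k$ cycles along their first edge. The weighting of this piece is nonzero on some $w_i$. By (4), so is the weighting of $\Theta(w_i,w_{i+1})$, a contradiction.

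For each edge $a$ of $D_0$, we can therefore choose $Z_a=ax_a\in\mathcal W$ that dominates no walk of $\mathcal W$ starting with $a$.

### Defining the extended sign

A *loop* is a word $g=a_1^{\pm1}\cdots a_k^{\pm1}$, not necessarily reduced, that traces a closed route in $D_0$. Here $a^{-1}$ means traversing $a$ backwards. Weightings count backward edges negatively. Null weightings come from potentials, so (4) also holds on such closed routes.

For a nonempty loop $g$, construct a piece $H(g)$. Start with a polygon with $k$ edges, labelled and oriented according to $g$. Give its $i$th edge a fresh return path spelling $x_{a_i}$. Let $z_i$ be the directed cycle formed by that edge and its return path.

Write $f=f_{H(g)}$. Call $g$ *decided* if $f(g)\ne0$, and call position $i$ *critical* if $f(z_i)\ne0$. A weighting that vanishes on the polygon and on all $z_i$ is null. Thus every nonempty undecided loop has a critical position.

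Let $F$ be the free group on the edges of $D_0$. Fix an order making $F$ an ordered group; such an order exists [13, §1.2.3].

Suppose some positions of a loop $g$ are marked. Let $\kappa(g)\in F$ be the product of its marked letters. The *address* of an unmarked position is the product in $F$ of the marked letters before it. Let $g_\xi$ be the subsequence of unmarked letters with address $\xi$.

If $\kappa(g)=1$, each $g_\xi$ is a loop, possibly empty. Indeed, the marked letters trace a closed route in the Cayley tree of $F$. An excursion that leaves $\xi$ by one letter returns by its inverse, and hence returns to the same vertex of $D_0$. For $\xi\ne1$, the first arrival at $\xi$ and the last departure also use mutually inverse letters.

Define $\sigma(g)\in\{-1,0,1\}$ by induction on length. Empty loops have value $0$. For nonempty loops use these rules.

- **(R1)** If $g$ is decided, $\sigma(g)$ is the sign of $f_{H(g)}(g)$.
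- **(R2)** Otherwise mark the critical positions. If $\kappa(g)\ne1$, let $\sigma(g)$ be $1$ or $-1$ according as $\kappa(g)>1$ or $\kappa(g)<1$.
- **(R3)** If instead $\kappa(g)=1$, put $\sigma(g)=\sigma(g_\xi)$ for the largest $\xi$ with $\sigma(g_\xi)\ne0$. If there is none, put $\sigma(g)=0$.

In (R3), finitely many $g_\xi$ are nonempty, and all are shorter than $g$.

**Lemma 7.**

1. The function $\sigma$ is invariant under rotation, $\sigma(g^{-1})=-\sigma(g)$, and $\sigma(aa^{-1})=0$.
2. If $g,h$ are loops at one vertex with $\sigma(g),\sigma(h)\ge0$, then $\sigma(gh)=\max(\sigma(g),\sigma(h))$.
3. For $w\in\mathcal W$, we have $\sigma(w)=\operatorname{sgn}(w)$.

*Proof.* (1) Rotation and inversion leave $H(g)$ unchanged up to isomorphism. They therefore preserve decidedness and critical positions, and the claims hold under (R1). Rotation conjugates $\kappa(g)$ and inversion inverts it, which settles (R2).

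Suppose $\kappa(g)=1$. Rotating $g=uv$ to $vu$ multiplies every address on the left by $\kappa(u)^{-1}$ and rotates each $g_\xi$. The order of addresses is preserved. Inversion preserves addresses and inverts each $g_\xi$. Induction settles (R3).

Finally, $H(aa^{-1})$ maps onto the single cycle $Z_a$. By (4), $aa^{-1}$ is undecided and both positions are critical. Rule (R3) gives $0$.

(2) Use induction on $|g|+|h|$. We may assume both loops are nonempty. Let $K$ be obtained by identifying the base vertices of $H(g)$ and $H(h)$, and put $f=f_K$. Each of $H(g),H(h),H(gh)$ maps to $K$. By (4), on the closed routes of each, $f$ is either zero or a positive multiple of that piece's own weighting.

In particular, $f(g),f(h)\ge0$. If either is positive, then $f(gh)>0$, and (R1) gives the claim.

Otherwise $f(g)=f(h)=f(gh)=0$. Mark the positions $i$ with $f(z_i)\ne0$. There is at least one, because $f$ is non-null on $K$. Each of $g,h,gh$ either has no marked position, or is undecided with exactly its critical positions marked. In both cases its value satisfies (R2) and (R3) for this marking: with no marks, (R3) is a tautology.

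Thus $\kappa(g),\kappa(h)\ge1$ in $F$. If either exceeds $1$, so does $\kappa(gh)=\kappa(g)\kappa(h)$, and the claim follows.

If both equal $1$, then $(gh)_\xi=g_\xi h_\xi$ for every $\xi$, and these loops are shorter than $gh$. By induction, $\sigma((gh)_\xi)=0$ wherever $\sigma(g_\xi)=\sigma(h_\xi)=0$. If this covers all addresses, all three loops have value $0$. Otherwise take the largest remaining $\xi$. Both $\sigma(g_\xi)$ and $\sigma(h_\xi)$ are nonnegative by (R3), and one is positive. Induction gives $\sigma((gh)_\xi)=1$, so $\sigma(gh)=1=\max(\sigma(g),\sigma(h))$.

(3) Suppose $w$ is undecided. Rotate it to begin at a critical position, with letter $a$. Then $H(w)$ contains $\Theta(w,Z_a)$, and $f_{H(w)}$ is zero on $w$ and nonzero on $Z_a$. By (4), $Z_a$ dominates $w$, contrary to its choice. Hence $w$ is decided, and compatibility gives the claim. ∎

### Constructing the group

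By parts 1 and 2, inserting a loop of value $0$ anywhere does not change $\sigma$. In particular, $\sigma$ is invariant under free reduction.

For a component of $D_0$ with base vertex $o$, it therefore defines a conjugation-invariant function on the fundamental group at $o$. By Lemma 7, its zero set is a normal subgroup. The quotient is an ordered group whose positive elements are those of value $1$.

Choose routes $p_v$ from $o$ to each vertex. For $e:v\to w$, let $\varphi(e)$ be the class of $p_vep_w^{-1}$. For $u\in\mathcal W$ based at $v$, the sign of $\varphi(u)$ is
$$\sigma(p_vup_v^{-1})=\sigma(u)=\operatorname{sgn}(u).$$
Take the lexicographic product over the components of $D_0$, and send edges outside $D_0$ to $1$. This realises $\mathcal W$ and proves Theorem 1. ∎

### Proof of Corollary 2

One direction of part 1 is the one-vertex case of Theorem 1. The other is immediate from invariance of the order.

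For part 3, let $D$ be the reachable transition graph of $M$. Call a nonempty closed walk with colour word $u$ positive if $u^\omega\in W$, and negative otherwise. Prefix-independence gives invariance under rotation.

Suppose $u,v$ are positive at a state $q$ but $uv$ is negative. Give Min an arena consisting of a path whose colours lead $M$ to $q$, followed by two cycles at one vertex, spelling $u$ and $v$. Min wins by alternating the cycles. With memory $M$, Min always chooses the same cycle and loses, a contradiction. The other sign is symmetric. So we have a sign system, and Theorem 1 gives $\varphi$.

The run on an ultimately periodic word eventually repeats a closed walk $c$. Its partial products then lie in finitely many sequences of the form $g\varphi(c)^kh$. They have an infinite increasing subsequence exactly when $\varphi(c)>1$. This proves part 3.

Taking $M$ with one state gives the agreement in part 2. Both objectives are bi-positional, and two positional strategies produce an ultimately periodic play. Hence the winning regions coincide. Applying this to the arena in which one positional strategy is fixed proves the claim about strategies. ∎

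## 5. Proof of Theorem 3

Call a nonempty closed walk with colour word $u$ positive if $u^\omega\in W$, and negative otherwise. As just shown, this is a sign system.

### 5.1 Computing a leading weighting

A *leading weighting* of a subgraph is an integer weighting $t$ such that:

- some simple cycle has nonzero weight;
- every simple cycle $c$ with $t(c)\ne0$ has the sign of $t(c)$.

**Lemma 8.** For a subgraph containing a cycle, a leading weighting of polynomial bit length can be computed in polynomial time using (O1) and (O2).

*Proof.* Work in one strongly connected component containing a cycle, and give all other edges weight $0$.

For an edge $e$, unroll into an acyclic graph the walks of length at most $n$ that start with $e$ and stop at their first return to its source. Identify the initial and final copies of that source, and prune dead ends. The simple cycles of this arena spell exactly those walks.

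Give all its vertices to Max, and then all to Min. By positionality, (O1) tells us whether one of these walks is positive and whether one is negative. Deleting edges one at a time finds such walks when they exist.

If some $e$ has no negative walk of this kind, return the indicator of $e$. If it has no positive one, return minus that indicator.

Otherwise the component is balanced, and we have explicit return walks $e^\pm$ of length less than $n$. Construct the polynomial-length walk $A$ of Lemma 5, and let $f$ be the weighting (3). For closed $u$ at $o$, inequality (1) gives
$$-n|u|\le-f(u^+)\le f(u)\le|u|.$$

If $f(u)<0$, binary search over $j$ using the signs of $u^iA^j$ determines $f(u)$ within $1/i$. These are queries (O2). For general $u$, apply this to $u(A^-)^{|u|+1}$ and to $A^-$, and subtract. By (3), we can thus approximate $\omega=|A|f$ on all edges to any polynomial number of bits. Since $f(A)=1$, some simple cycle has $\omega(c)\ge1$.

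We now use one rounding step in the manner of Frank and Tardos [15]. Given $\tilde\omega\in\mathbb Q^m$ and rational $0<\epsilon<1$, the algorithm of [14, Proposition 1.39] finds in polynomial time an integer $Q$ and $t\in\mathbb Z^m$ with
$$1\le Q\le Q_0:=2^{m(m+1)/4}\epsilon^{-m},\qquad\|Q\tilde\omega-t\|_\infty\le\epsilon.$$
Take $\epsilon=1/(4n)$ and $\|\tilde\omega-\omega\|_\infty\le\epsilon/Q_0$. Then $|Q\omega(c)-t(c)|\le1/2$ for every simple cycle $c$. Both requirements on $t$ follow. ∎

### 5.2 Dominions and potentials

In a *marked arena*, each edge is *live*, an immediate win for Max, or an immediate win for Min. Initially all edges are live.

A *Max-dominion* is a vertex set $X$ with a positional Max strategy on $X$ such that:

- each allowed edge from $X$ is an immediate win for Max, or is live and ends in $X$;
- each simple cycle of allowed live edges is positive.

Min-dominions are symmetric.

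We use positive vertex *masses* $a,b$, summed over sets, whose product $a_ib_i=\gamma$ is independent of $i$. We construct a procedure $\mathrm{Sep}(\mathcal A,a,b)$. It returns a set that contains every Max-dominion of $a$-mass at most $1$ and avoids every Min-dominion of $b$-mass at most $1$.

The two winning regions of the original arena are dominions. So calling $\mathrm{Sep}$ with $a_i=b_i=1/n$ solves the game.

If the live graph is acyclic, $\mathrm{Sep}$ uses backward induction. Otherwise it computes a leading weighting $t$ of the live graph. For $q\in\mathbb Q^V$, form $\mathcal A_q$ by examining
$$t(e)+q_j-q_i$$
for each live edge $e:i\to j$. The edge becomes a win for Max if this is positive, becomes a win for Min if it is negative, and stays live if it is zero. Some live cycle has nonzero weight, so $\mathcal A_q$ has fewer live edges than $\mathcal A$.

For a nonempty Max-dominion $X$, let $x_i$ be the minimum $t$-weight of an allowed live walk from $i\in X$, including the empty walk. Allowed cycles have weight $\ge0$. So $x$ takes integer values in $[-n\|t\|_\infty,0]$, and $x_i\le t(e)+x_j$ on allowed live edges $e:i\to j$. Call $x$ a *Max-potential*. Define *Min-potentials* $y$ symmetrically, using maximum weights.

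With indices restricted to the relevant dominion, put
$$M_x(q)=\max_i(x_i-q_i),\qquad x[q,r]=\{i:x_i-q_i\ge M_x(q)-r\},$$
$$m_y(q)=\min_i(y_i-q_i),\qquad y[q,r]=\{i:y_i-q_i\le m_y(q)+r\}.$$

We use two facts and their counterparts for $y$.

- **(F1)** The set $x[q,0]$ is a Max-dominion of $\mathcal A_q$. Indeed, on an allowed live edge from this set, $t(e)+q_j-q_i\ge(x_i-q_i)-(x_j-q_j)\ge0$. If the edge stays live, then $j\in x[q,0]$.
- **(F2)** If all coordinates of $p-q$ lie in an interval of length $\delta$, then $x[p,r]\subseteq x[q,r+\delta]$.

### 5.3 The recursion

Fix a power of two $N=O(n)$ with $N>n$ and $N\ge16$. For $r$ an integer power of two, the procedure $\mathrm{Label}(q,r,a,b)$ returns a set $S$ such that, for all Max-potentials $x$ and Min-potentials $y$,
$$a(x[q,Nr])\le1\ \Longrightarrow\ x[q,r]\subseteq S,$$
$$b(y[q,Nr])\le1\ \Longrightarrow\ y[q,r]\cap S=\varnothing.\tag{5}$$

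The procedure $\mathrm{Sep}$ returns $\mathrm{Label}(0,r,a,b)$ for the least power of two $r\ge n\|t\|_\infty$. This meets its specification, because the sets in (5) are then entire dominions.

Steps 2–5 below follow the two-pass reweighting scheme that I recall from OpenAI's mean-payoff algorithm [8]. Recursion with bounds on dominion size goes back to Parys [7]. The addition here is Step 1, which passes to a smaller live graph and obtains a new, unrelated weighting from Lemma 8.

**Procedure $\mathrm{Label}(q,r,a,b)$.**

- **Step 0.** If $\gamma>1$, return $\{i:a_i\le1\}$.
- **Step 1.** If $h=Nr\le1$, choose $\hat q\in(h\mathbb Z)^V$ so that the coordinates of $q-\hat q$ lie in an interval of length $h-h/n$. To do this, cut the circle $\mathbb R/h\mathbb Z$ at a largest gap between the $q_i$. Return $\mathrm{Sep}(\mathcal A_{\hat q},a,b)$.
- **Step 2.** Put $s=r/(2N)$ and $p=q$. Repeatedly compute $S=\mathrm{Label}(p,s,a,\frac87b)$, and decrease by $s$ every $p_i$ with $i\notin S$ and $p_i>q_i-3r$. Stop when nothing changes, and call the result $p^\downarrow$.
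- **Step 3.** Starting from $p=p^\downarrow$, repeatedly compute $S=\mathrm{Label}(p,s,\frac87a,b)$, and increase by $s$ every $p_i$ with $i\in S$ and $p_i<q_i+3r$. Stop when nothing changes, and call the result $p^\uparrow$.
- **Step 4.** Compute $T=\mathrm{Label}(p^\uparrow,r/2,a,b)$.
- **Step 5.** Put $(a_i',b_i')=(a_i/2,4b_i)$ on $T$ and $(4a_i,b_i/2)$ off $T$. Compute $S'=\mathrm{Label}(q,r,a',b')$. Return $(S'\cup U)\setminus L$, where
$$U=\{i:p_i^\uparrow>q_i+r\},\qquad L=\{i:p_i^\downarrow<q_i-r\}.$$

**Running time.** Steps 2 and 3 make $O(nr/s)=O(n^2)$ calls. Every call in Steps 2, 3 and 5 multiplies $\gamma$ by at least $8/7$, and increases neither $r$ nor the number of live edges. Initially $\gamma=n^{-2}$, so a branch of the recursion contains $O(\log n)$ such calls.

Each invocation makes at most one other call, which halves $r$ or removes a live edge. By Lemma 8, only polynomially many halvings occur between successive removals. Hence branches have polynomial length, and all numbers have polynomial bit length.

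An invocation is determined by its depth, the positions of the $O(\log n)$ calls on its branch that increase $\gamma$, and the choice of child at each. There are therefore $m^{O(\log n)}$ invocations, each doing polynomial work.

**Correctness.** We prove (5) by induction on this finite recursion. Let $x$ and $y$ satisfy their respective hypotheses in (5). The arguments for the two are independent.

In Step 0, a vertex of $x[q,r]$ has $a_i\le1$. A vertex of $y[q,r]$ has $b_i\le1$ and hence $a_i>1$.

In Step 1, $x-\hat q$ takes values in $h\mathbb Z$, and $r<h/n$. So (F2) gives
$$x[q,r]\subseteq x[\hat q,0]\subseteq x[q,Nr].$$
The same holds for $y$. Now apply (F1) and the specification of $\mathrm{Sep}$.

In Steps 2–4, every $p$ satisfies $\|p-q\|_\infty\le3r$. Since $N\ge12$, (F2) gives
$$x[p,Nr/2]\subseteq x[q,Nr],\qquad y[p,Nr/2]\subseteq y[q,Nr].\tag{6}$$
Thus the guarantee for $x$ applies to every call with unchanged $a$, and the guarantee for $y$ applies to every call with unchanged $b$.

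Step 2 never decreases a coordinate in $x[p,s]$, so $M_x(p^\downarrow)=M_x(q)$. It follows that
$$x[q,r]\cap L=\varnothing.$$
Step 3 never increases a coordinate in $y[p,s]$, so $m_y(p^\uparrow)=m_y(p^\downarrow)\ge m_y(q)$. It follows that
$$y[q,r]\cap U=\varnothing,\qquad y[p^\downarrow,r/2]\subseteq y[p^\uparrow,r/2].\tag{7}$$

There are two cases for $x$.

- Suppose $a(x[p^\uparrow,r/2])\le7/8$. Since $Ns=r/2$, the guarantee for $x$ applies to the last call of Step 3. A maximiser $j$ of $x-p^\uparrow$ was selected but not moved, so $p_j^\uparrow=q_j+3r$. Hence $M_x(p^\uparrow)\le M_x(q)-3r$. Every $i\in x[q,r]$ then has $p_i^\uparrow\ge q_i+2r$ and lies in $U$.
- Otherwise, Step 4 and (6) show that $T$ contains a subset of $x[q,Nr]$ of $a$-mass greater than $7/8$. Therefore $a'(x[q,Nr])\le\frac12+4\cdot\frac18=1$, and $x[q,r]\subseteq S'$.

In both cases the output contains $x[q,r]$. There are likewise two cases for $y$.

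- Suppose $b(y[p^\downarrow,r/2])\le7/8$. The guarantee for $y$ applies to the last call of Step 2. So a minimiser $j$ of $y-p^\downarrow$ has $p_j^\downarrow=q_j-3r$. Hence $m_y(p^\downarrow)\ge m_y(q)+3r$, and $y[q,r]\subseteq L$.
- Otherwise, Step 4, (6) and (7) show that $T$ avoids a subset of $y[q,Nr]$ of $b$-mass greater than $7/8$. Therefore $b'(y[q,Nr])\le1$, and $S'$ avoids $y[q,r]$. By (7), so does $U$.

In both cases the output avoids $y[q,r]$. This proves (5).

Finally, to obtain a player's strategy, process his vertices one at a time. At each, retain a single outgoing edge that preserves his winning region. Bi-positionality guarantees that one exists. This takes $O(m)$ further runs and completes the proof of Theorem 3. ∎

## 6. Limits, and a polynomial special case

**Real weights do not suffice on a fixed arena.** In a nonabelian ordered group, choose $a,b$ with $aba^{-1}b^{-1}>1$. Take a directed four-cycle with doubled edges, labelled successively $a^{\pm1},b^{\pm1},a^{\pm1},b^{\pm1}$.

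The cycles $aba^{-1}b^{-1}$ and $a^{-1}b^{-1}ab$ are positive. The cycles $ab^{-1}a^{-1}b$ and $a^{-1}bab^{-1}$ are negative. Each pair uses every edge exactly once, so no real weighting gives these four signs.

**Membership queries alone do not suffice in Theorem 3.** Give Max a directed $n$-cycle with doubled edges, coloured $(i,0)$ and $(i,1)$ for $i\in\mathbb Z/n$. For $s\in\{0,1\}^n$, define
$$\varphi_s(i,\beta)=(\mathbf e_{i+1}-\mathbf e_i,\ -[\beta\ne s_i],\ 1)$$
in the lexicographically ordered group $\mathbb Z^n\times\mathbb Z\times\mathbb Z$. Define $\varphi_*$ likewise, with middle coordinate always $-1$.

Max wins for every $\varphi_s$ and loses for $\varphi_*$. A word distinguishes $\varphi_s$ from $\varphi_*$ only if it contains every index $i$ and all its letters agree with $s$. So a deterministic algorithm that only tests periodic words needs $2^n$ queries.

**Proposition 9.** Let $W$ be prefix-independent and bi-positional, and suppose that membership of $u^\omega$ depends only on the multiset of letters of $u$. Then $W$-games are solvable in polynomial time given (O1) and a solver for mean-payoff games. By the polynomial-time solvability of mean-payoff games [10, 11], (O1) alone suffices.

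*Proof.* Consider the constraints $t(c)\ge1$ for positive simple cycles and $t(c)\le-1$ for negative ones. They are feasible. Otherwise Farkas' lemma gives a nonempty multiset of positive cycles and one of negative cycles with the same edge counts. Concatenating their colour words contradicts the hypothesis.

Run the ellipsoid method [16] on these constraints. For a candidate $t$, solve the mean-payoff game in which Max wants a strictly positive mean. Use (O1) to look for a simple cycle of the wrong sign allowed by either positional strategy within its region. If there is none, the two strategies solve the $W$-game. Otherwise the cycle gives a violated constraint. Since the system is feasible, this can happen only polynomially many times. ∎

Theorem 1 uses compactness and does not supply a computable group. I also do not know whether the bound in Theorem 3 can be made polynomial for all prefix-independent bi-positional objectives.
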